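\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb, amsmath}

\title[Boundedness of total Cartier indices]{A short proof of the boundedness of total Cartier indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\an}{\mathrm{an}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Han and Jiang that varieties of klt type in a bounded family have bounded total Cartier index. The same proof covers rational singularities.
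\end{abstract}
\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed of characteristic $0$. A variety is a normal integral quasi-projective scheme over $k$. When $k=\Cc$, homology and cohomology with integer coefficients refer to the Euclidean topology.

\begin{defn}
For a variety $X$, write $\Cl(X)/\Pic(X)$ for the group of Weil divisors modulo Cartier divisors. The \emph{total Cartier index} of $X$ is the exponent, possibly infinite, of its torsion subgroup. Thus it divides a positive integer $N$ exactly when $ND$ is Cartier for all $\Qq$-Cartier Weil divisors $D$ on $X$.
\end{defn}

We call $X$ \emph{of klt type} when $(X,B)$ is klt for some $\Rr$-divisor $B\geq 0$. Our purpose is to give a simple proof of the following theorem.

\begin{thm}[{\cite[Theorem~1.2]{HJ25}, \cite[Theorem~1.3]{LHQ26}}]\label{thm: main}
For every bounded family $\mathcal{P}$ of projective varieties there is a positive integer $N$ with the following property. If $X\in\mathcal{P}$ is of klt type, or more generally has rational singularities, then the total Cartier index of $X$ divides $N$.
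\end{thm}

The klt type case is due to Han and Jiang \cite{HJ25} and answers \cite[Question~3.31]{HLS19}. They run a minimal model program in families, using \cite{BCHM10, HMX18}, to reduce to the $\epsilon$-lc case \cite[Theorem~1.10]{HLQ23}, which comes from the theory of local volumes. Liu, Hu, and Qin \cite{LHQ26} extended the theorem to rational singularities. They argue by induction on the dimension of a local ring, pass from non-closed points to closed points by Noether normalization, and control each step by the torsion in $H^2$ of a link, with separate arguments in dimension $2$ and in dimension at least $3$.

We work instead with a single global group. For a complex projective variety $X$ with smooth locus $U$, put
\[
G(X)=\coker\bigl(H^2(X,\Zz)\longrightarrow H^2(U,\Zz)\bigr).
\]

\begin{lem}\label{lem: key}
Let $X$ be a complex projective variety with rational singularities and let $U$ be its smooth locus. A Weil divisor $D$ on $X$ is Cartier if and only if $c_1(D|_U)\in H^2(U,\Zz)$ is the restriction of a class in $H^2(X,\Zz)$. In other words, $D\mapsto c_1(D|_U)$ induces an injective homomorphism
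\[
\Cl(X)/\Pic(X)\hookrightarrow G(X).
\]
\end{lem}

The group $G(X)$ depends only on the topology of the pair $(X,U)$, and a bounded family contains only finitely many such pairs up to homeomorphism. This is the whole proof over $\Cc$. Every Weil divisor is already Cartier on $U$, so there is no need to make it Cartier on a punctured neighborhood first. This removes the induction, the non-closed points, the links, and the case distinction of \cite{LHQ26}. We use neither the minimal model program nor local volumes, and we never resolve singularities in a family.

The argument controls the whole group $\Cl(X)/\Pic(X)$.

\begin{cor}\label{cor: groups}
As $X$ runs through a bounded family of projective varieties with rational singularities, the groups $\Cl(X)/\Pic(X)$ are finitely generated and fall into finitely many isomorphism classes.
\end{cor}

\noindent\textbf{Attribution}. Bounding Cartier indices by torsion in cohomology, with uniformity supplied by semialgebraic triviality, is the idea of \cite{LHQ26}, where the standard reduction to $\Cc$ is also used. The exponential sequence argument behind Lemma~\ref{lem: key} is classical, and we claim no originality for it. See \cite{Mum61} and \cite[Satz~1.5]{Bri68} for surfaces, and \cite[Satz~6.1]{Fle81}, \cite[\S1]{Kaw88}, \cite[\S12.1]{KM92}, and \cite{Sri18} in higher dimensions. It is noted in \cite[Example~4.2]{HJ25} that Kawamata's argument gives finiteness of the index for a single variety. For topological formulas for the rank of $\Cl(X)/\Pic(X)$, which go back to Namikawa--Steenbrink and Park--Popa, see \cite{JS26}. Our contribution is the observation that the global integral statement of Lemma~\ref{lem: key} gives Theorem~\ref{thm: main} in one step.

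\section{Topology of bounded families}

Our terminology for singularities is that of \cite{KM98}.

\begin{defn}
A variety $X$ has \emph{rational singularities} if $R^if_*\Oo_Y=0$ for all $i>0$ for one, equivalently every, resolution $f\colon Y\to X$.
\end{defn}

Varieties of klt type have rational singularities. For a klt pair $(X,B)$ with $B$ an effective $\Qq$-divisor, this is \cite[Theorem~5.22]{KM98}. If $B$ has real coefficients, it can be perturbed to such a $\Qq$-divisor. Indeed, the divisors $B'$ supported on $\Supp B$ with $K_X+B'$ $\Rr$-Cartier form an affine space defined over $\Qq$, and those close to $B$ are effective and give klt pairs.

\begin{defn}
A family $\mathcal{P}$ of projective varieties is \emph{bounded} if its members all occur, up to isomorphism, as closed fibers of a single projective morphism $\pi\colon\mathcal{X}\to S$ of $k$-schemes of finite type.
\end{defn}

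Uniformity will come from Hardt's triviality theorem.

\begin{thm}[{\cite{Har80}, \cite[Theorem~9.3.2]{BCR98}}]\label{thm: Hardt}
Let $p\colon M\to T$ be a continuous semialgebraic map of real semialgebraic sets and let $M'\subseteq M$ be semialgebraic. Then $T$ has a finite partition into semialgebraic sets $T_j$ such that each pair $(p^{-1}(T_j),\,M'\cap p^{-1}(T_j))$ is homeomorphic over $T_j$ to a product $(T_j\times F_j,\,T_j\times F'_j)$.
\end{thm}

\begin{lem}\label{lem: finite}
As $X$ runs through a bounded family of complex projective varieties, the groups $G(X)$ are finitely generated and fall into finitely many isomorphism classes.
\end{lem}

\begin{proof}
A complex variety has the homotopy type of a finite CW complex, so $H^2(U,\Zz)$ and its quotient $G(X)$ are finitely generated. It remains to show that the pairs $(X,U)$ have finitely many homeomorphism types.

Let $\pi\colon\mathcal{X}\to S$ be a projective morphism bounding the family. After passing to a finite open cover of $S$, we may assume that $S$ is affine and that $\mathcal{X}\subseteq\Pp^r\times S$ is defined by forms $P_1,\dots,P_l$ in $x_0,\dots,x_r$ with coefficients in $\Oo(S)$. It suffices to treat the members of one dimension $n\leq r$. Let $\mathcal{U}\subseteq\mathcal{X}$ be the locus where the matrix $(\partial P_i/\partial x_j)$ has rank $r-n$. Whenever $\mathcal{X}_s$ is a variety of dimension $n$, its smooth locus is $\mathcal{U}_s$ by the Jacobian criterion.

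Regard $\Pp^r(\Cc)$ as the real algebraic set of Hermitian projection matrices of rank one. Then $\mathcal{X}(\Cc)$, $\mathcal{U}(\Cc)$, $S(\Cc)$, and $\pi$ are semialgebraic. By Theorem~\ref{thm: Hardt}, the pairs $(\mathcal{X}_s,\mathcal{U}_s)$ have finitely many homeomorphism types.
\end{proof}

\section{Total Cartier index}

\begin{proof}[Proof of Lemma~\ref{lem: key}]
If $D$ is Cartier, then $c_1(D|_U)$ is the restriction of $c_1(D)$. Conversely, suppose that $c_1(D|_U)=\alpha|_U$ with $\alpha\in H^2(X,\Zz)$.

Take a projective resolution $f\colon Y\to X$ which is an isomorphism over $U$, and identify $U$ with $f^{-1}(U)$. Put $n=\dim X$ and $Z=Y\setminus U$, and let $E_1,\dots,E_m$ be the prime divisors contained in $Z$. By duality on the compact oriented manifold $Y$,
\[
H^2(Y,U;\Zz)\simeq H_{2n-2}(Z,\Zz)=\bigoplus_{i=1}^m\Zz[E_i],
\]
and $[E_i]$ maps to $c_1(E_i)\in H^2(Y,\Zz)$ (see \cite[\S19.1]{Ful98}). Hence the classes $c_1(E_i)$ generate the kernel of $H^2(Y,\Zz)\to H^2(U,\Zz)$. This kernel contains $c_1(D')-f^*\alpha$, where $D'$ is the strict transform of $D$. So there is a divisor $L=D'+\sum a_iE_i$ with $a_i\in\Zz$ such that
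\begin{equation}\label{eq: L}
c_1(L)=f^*\alpha.
\end{equation}

We claim that $\mathcal{F}=f_*\Oo_Y(L)$ is invertible. Fix a closed point $x\in X$. As $X$ is locally contractible, $x$ has a Stein open neighborhood $V$ in $X^{\an}$ with $\alpha|_V=0$. Put $W=f^{-1}(V)$. For a proper morphism, all direct images $R^if_*$ of coherent sheaves commute with analytification \cite[Expos\'e~XII, Th\'eor\`eme~4.2]{SGA1}. Thus $f_*\Oo_W=\Oo_V$ since $X$ is normal, and $R^1f_*\Oo_W=0$ since $X$ has rational singularities. The Leray spectral sequence and Cartan's Theorem~B give $H^1(W,\Oo_W)=H^1(V,\Oo_V)=0$. By the exponential sequence,
\[
c_1\colon H^1(W,\Oo_W^*)\longrightarrow H^2(W,\Zz)
\]
is injective. Now $c_1(L)|_W=f^*(\alpha|_V)=0$ by \eqref{eq: L}, so $\Oo_W(L)\simeq\Oo_W$, and therefore $\mathcal{F}^{\an}|_V\simeq f_*\Oo_W=\Oo_V$. Since $\Oo_{X,x}\to\Oo_{X^{\an},x}$ is faithfully flat, $\mathcal{F}_x$ is free of rank one. This proves the claim.

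The reflexive sheaves $\mathcal{F}$ and $\Oo_X(D)$ agree on $U$, whose complement in $X$ has codimension at least $2$. Hence $\Oo_X(D)\simeq\mathcal{F}$, and $D$ is Cartier.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
As recalled in Section~2, it is enough to consider members with rational singularities.

Suppose first that $k=\Cc$. By Lemma~\ref{lem: finite}, one positive integer $N$ annihilates the torsion subgroup of $G(X)$ for all $X\in\mathcal{P}$. By Lemma~\ref{lem: key}, it annihilates the torsion subgroup of $\Cl(X)/\Pic(X)$ whenever $X$ has rational singularities, as required.

The general case follows by the Lefschetz principle, which we spell out. Let $\pi\colon\mathcal{X}\to S$ bound $\mathcal{P}$. It is the base change of a projective morphism $\pi_0$ over a countable algebraically closed subfield $k_0\subseteq k$. Fix an embedding $k_0\hookrightarrow\Cc$ and let $\mathcal{P}_\Cc$ be the family of all varieties which are closed fibers of $\pi_0\otimes_{k_0}\Cc$. Let $N$ be the integer just found for $\mathcal{P}_\Cc$.

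Let $X=\mathcal{X}_s\in\mathcal{P}$ have rational singularities and let $D$ be a $\Qq$-Cartier Weil divisor on $X$. Choose a countable algebraically closed field $k_1$ with $k_0\subseteq k_1\subseteq k$ over which $s$ and the components of $D$ are defined. As $\Cc$ has infinite transcendence degree over $k_0$, the fixed embedding extends to $k_1\hookrightarrow\Cc$. Descending $(X,D)$ to $k_1$ and then extending scalars to $\Cc$ gives a pair $(X_\Cc,D_\Cc)$, where $X_\Cc$ is a closed fiber of $\pi_0\otimes_{k_0}\Cc$.

An extension of algebraically closed fields is faithfully flat. It preserves and reflects integrality and normality, takes resolutions to resolutions, and commutes with forming $R^if_*\Oo_Y$ and $\Oo_X(jD)$. So $X_\Cc$ belongs to $\mathcal{P}_\Cc$ and has rational singularities, and for each $j\in\Zz$ the divisor $jD$ is Cartier if and only if $jD_\Cc$ is. In particular $D_\Cc$ is $\Qq$-Cartier. Hence $ND_\Cc$ is Cartier, and so is $ND$.
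\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: groups}]
Keep the notation above. By Lemma~\ref{lem: finite}, there is a finitely generated abelian group $A$ into which $G(X')$ embeds for every $X'\in\mathcal{P}_\Cc$. The field $k_1$ can be chosen to work for countably many divisors at once. So, by Lemma~\ref{lem: key}, every countable subgroup of $\Cl(X)/\Pic(X)$ embeds in $A$ and is finitely generated. This excludes an infinite strictly increasing chain of finitely generated subgroups. Hence $\Cl(X)/\Pic(X)$ is itself finitely generated and embeds in $A$. Up to isomorphism, $A$ has only finitely many subgroups.
\end{proof}

\section{Examples and an open problem}

The following examples, all over $\Cc$, concern the sharpness of Lemma~\ref{lem: key}. They are not used in the proofs above.

\begin{exmp}
\begin{enumerate}
\item Let $X$ be the projective cone over the rational normal curve of degree $d\geq2$. Then $U$ is the total space of $\Oo_{\Pp^1}(d)$ and $X$ is its Thom space, so $G(X)\simeq\Zz/d\Zz$. A line through the vertex maps to a generator, and we recover that its Cartier index is $d$.

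\item Let $X$ be the projective cone over a smooth plane cubic $C$, and let $D$ be the cone over a divisor whose class has order $d\geq 2$ in $\Pic^0(C)$. Then $D$ has Cartier index $d$, while $c_1(D|_U)=0$. So Lemma~\ref{lem: key} fails without the assumption on singularities.
\end{enumerate}
\end{exmp}

\begin{exmp}
Let $X$ be as in Lemma~\ref{lem: key} and suppose that $H^2(X,\Oo_X)=0$, as holds for varieties of Fano type. Then the total Cartier index of $X$ equals the exponent of the torsion subgroup of $G(X)$.

To see this, use the notation of the proof of Lemma~\ref{lem: key}. The group $H_2(Y,U;\Zz)\simeq H^{2n-2}(Z,\Zz)\simeq\Zz^m$ is free, so $H^3(Y,U;\Zz)$ is torsion free. If $\beta\in H^2(U,\Zz)$ is torsion in $G(X)$, then a positive multiple of $\beta$ extends to $Y$, and hence so does $\beta$. Since $H^2(Y,\Oo_Y)=H^2(X,\Oo_X)=0$, the extension is the first Chern class of a divisor. Thus the injection of Lemma~\ref{lem: key} is bijective on torsion subgroups.
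\end{exmp}

Our proof makes no attempt to estimate $N$, and we do not know the answer to the following question.

\begin{prob}
Fix $n$. Is the total Cartier index of an $n$-dimensional projective variety $X\subseteq\Pp^r$ with rational singularities bounded by a polynomial in $\deg X$?
\end{prob}

\end{document}
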